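# A one-page proof that linearized Reed–Solomon codes give optimal reliable and secure multishot network coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Peñas and Kschischang proved that nested linearized Reed–Solomon codes carry $n-2t-\rho-\mu$ secret packets through a coherent multishot network with $t$ errors, $\rho$ erasures and $\mu$ wiretapped links, and that no scheme carries more. We prove this theorem from first principles, for the same codes and the same parameters. The only algebra is one step of Gaussian elimination, used inductively. The proof needs no skew polynomials, dual codes or information-leakage formula.

## 1. The theorem

Let $F=\mathbb F_q$ and $K=\mathbb F_{q^m}$. A *packet* is an element of $K$, and entropies are taken to base $|K|$. The network is used $\ell$ times. In shot $i$ the source sends $n_i$ packets and the sink receives $N_i$. Put $n=\sum n_i$ and $N=\sum N_i$.

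A *block matrix* is a matrix $\operatorname{diag}(P_1,\dots,P_\ell)$ **with entries in $F$**. Its blocks may be rectangular or empty. Unless stated otherwise, $P_i$ has $n_i$ rows. Deleting columns from a block matrix leaves a block matrix.

For a row vector $e=(e_1|\cdots|e_\ell)$ over $K$, let $\operatorname{wt}(e)$ be the sum of the ranks of the $F$-linear maps $z\mapsto e_iz$, where $z$ ranges over column vectors with entries in $F$. This is the sum-rank weight.

**The model.** This is the model of [1], with the transfer matrices transposed. A *scheme* encodes a random message $S$, possibly using private randomness, as $X\in K^n$.

- The sink receives $XA+e$. Here $\operatorname{wt}(e)\le t$, and $A$ is a block matrix with blocks of size $n_i\times N_i$ and $\operatorname{rank}A\ge n-\rho$. The scheme is *reliable* if, for every such $A$, some decoder recovers $S$ from $XA+e$ for all possible $X$ and $e$.
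- The wiretapper sees $XB$, where $B$ is a block matrix with at most $\mu$ columns. The scheme is *secure* if $XB$ is independent of $S$ for every such $B$.

We assume that an admissible $A$ exists, that is, $\sum_i\min(n_i,N_i)\ge n-\rho$.

**The code.** Suppose $1\le\ell\le q-1$ and $1\le n_i\le m$. Choose:

- any automorphism $\sigma(x)=x^{q^r}$ of $K$ with $\gcd(r,m)=1$, so that its fixed field is $F$;
- any primitive element $\gamma$ of $K$, and put $a_i=\gamma^{i-1}$;
- for each $i$, any $\beta_i\in K^{n_i}$ whose entries are linearly independent over $F$.

Let $g_0=(\beta_1|\cdots|\beta_\ell)$. Obtain $g_{s+1}$ from $g_s$ by applying $x\mapsto a_i\sigma(x)$ to every entry of block $i$, for each $i$. Let $G_d$ be the matrix with rows $g_0,\dots,g_{d-1}$. Its row space $C_d$ is the *linearized Reed–Solomon code* of [2].

> **Theorem** ([1, Theorems 5 and 6]). Let $t,\rho,\mu\ge0$ be integers with $2t+\rho+\mu<n$, and put $k=n-2t-\rho$.
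>
> **(a)** Encode $S\in K^{k-\mu}$ as $X=(U,S)\,G_k$, where $U\in K^\mu$ is uniform and independent of $S$. This scheme is reliable and secure. For uniform $S$ it has $H(S)=n-2t-\rho-\mu$.
>
> **(b)** Every reliable and secure scheme, linear or not and with any distributions, has $H(S)\le n-2t-\rho-\mu$.

The lemma below shows in particular that $G_k$ has rank $k$. So the messages in (a) label the cosets of $C_\mu$ in $C_k$, and $X$ is uniform on the chosen coset. This is the nested coset scheme of [1, Definition 3]. The other choices allowed in that definition only relabel the messages.

## 2. Previous proofs and what is new

The one-shot case is due to Silva and Kschischang [3]. The proof of the general case in [1] combines four results:

1. The codes $C_d$ have maximum sum-rank distance (MSRD). This is imported from [2], which builds on the theory of skew polynomial evaluation of Lam and Leroy [4].
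2. Reliability is characterized by minimum sum-rank distance [1, Theorem 1].
3. Leakage is computed from dual codes, and security is characterized by their relative distance [1, Lemma 1 and Theorem 3].
4. The dual of a linearized Reed–Solomon code is again such a code, for $\sigma^{-1}$ [1, Theorem 4].

The first result carries the main algebraic difficulty, and it has been reproved several times.

- Gopi and Guruswami [5] give the most elementary treatment I know. They bound the suitably counted roots of a skew polynomial by its degree. This uses right Euclidean division, evaluation by remainders, the product rule, and conjugacy classes with their centralizers. The tutorial [6] also proceeds through skew polynomials.
- Neri [7], building on work including [8, 9], expresses the relevant kernel dimensions through eigenspaces of a twisted product of companion matrices.
- Pratihar and Randrianarisoa [10, §6] construct maximum rank distance codes over rational function fields, and then recover linearized Reed–Solomon codes from them.
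- Neri and Zampella [11] obtain the distance as a special case of a multivariate theorem, using quotient algebras and Dickson matrices.

**What is new** is the proof. The approaches above study combinations of the *rows* of $G_d$, that is, codewords, by placing them in an auxiliary ring or field. We study a dependence among *columns* and never leave $K$. One elimination step shows both that the dependence lies within a single shot and that its coefficients lie in $F$, which is a contradiction.

The resulting lemma gives reliability when applied with $d=k$, and secrecy when applied with $d\le\mu$. None of results 1–4 is used, and result 1 follows as a corollary.

**Credit.** The statement of the lemma is a known matrix form of the MSRD property, ordinarily deduced from that property (see [12]). Normalizing a dependence, applying an automorphism and subtracting is Artin's classical device [13]. Our version reduces to Vandermonde elimination when $m=1$, and to a classical argument for Moore and Casorati matrices when $\ell=1$. Thus the multishot case costs no more than the one-shot case. Secrecy from an invertible key matrix is the standard argument of secret sharing and wiretap coding [14, 15, 3]. The converse is the entropy argument of [3, 1], with the appeal to result 2 removed.

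## 3. The proof

We need one property of the multipliers $a_i$:

$$
c\in K^*,\quad a_i\,\sigma(c)=a_j\,c\qquad\Longrightarrow\qquad i=j\ \text{ and }\ c\in F. \tag{1}
$$

Indeed, $\gamma^{j-i}=c^{q^r-1}$ is a $(q-1)$-th power. Since $q-1$ divides the order of the generator $\gamma$, it divides $j-i$. But $|j-i|<q-1$, so $i=j$. Then $\sigma(c)=c$, so $c\in F$.

> **Lemma.** If a block matrix $P$ has $d$ columns, linearly independent over $F$, then the $d\times d$ matrix $G_dP$ is invertible.

*Proof.* We use induction on $d$, the case $d=0$ being empty. Write $G_dP=(x_{sj})$, where $0\le s<d$ and $1\le j\le d$. Put $\alpha_j=a_i$ when column $j$ of $P$ belongs to block $i$. Since $x\mapsto a_i\sigma(x)$ is $F$-linear,

$$
x_{s+1,j}=\alpha_j\,\sigma(x_{sj}).
$$

Suppose $G_dPc=0$ for a nonzero column vector $c\in K^d$, scaled so that some entry $c_p$ equals $1$. For $0\le s<d-1$,

$$
0=\alpha_p\,\sigma\Big(\sum_j x_{sj}c_j\Big)-\sum_j x_{s+1,j}\,c_j
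=\sum_{j\ne p}\sigma(x_{sj})\,\big(\alpha_p\sigma(c_j)-\alpha_jc_j\big),
$$

because the term $j=p$ cancels. The matrix $(x_{sj})_{s<d-1,\ j\ne p}$ is invertible by the induction hypothesis, applied to $P$ without column $p$. So is its image under $\sigma$. Hence

$$
\alpha_p\,\sigma(c_j)=\alpha_j\,c_j\qquad\text{for every }j.
$$

By (1), whenever $c_j\ne0$, we have $c_j\in F$ and column $j$ belongs to the same block as column $p$, say block $i$. Thus $Pc$ is a vector over $F$ supported in block $i$. It is nonzero because the columns of $P$ are independent. The first equation of $G_dPc=0$ is $g_0Pc=0$, which contradicts the independence of the entries of $\beta_i$ over $F$. ∎

**Reliability.** Suppose that $v,v'\in K^k$ explain the same received word:

$$
vG_kA+e=v'G_kA+e',\qquad \operatorname{wt}(e),\ \operatorname{wt}(e')\le t.
$$

Let the columns of $Z_i$ be a basis of $\{z\in F^{N_i}:e_iz=e_i'z=0\}$, and put $Z=\operatorname{diag}(Z_1,\dots,Z_\ell)$. Then $(v-v')G_kAZ=0$. The column space of $Z$ has codimension at most $2t$ in $F^N$, so

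$$
\operatorname{rank}(AZ)\ge n-\rho-2t=k.
$$

Let $P$ consist of $k$ independent columns of the block matrix $AZ$. Then $(v-v')G_kP=0$, and the lemma gives $v=v'$. So, given $A$, the received word determines $(U,S)$.

**Secrecy.** A column of $B$ that is a linear combination of the other columns gives a redundant observation. We may therefore assume that $B$ has $d\le\mu$ columns and that they are independent. Split $U=(U',U'')$ with $U'\in K^d$. Then

$$
XB=U'\,(G_dB)+\big(\text{a function of }U''\text{ and }S\big).
$$

By the lemma, the first term is uniform on $K^d$. It is also independent of $(U'',S)$. Hence $XB$ is uniform given any value of $S$, and so is independent of $S$. Finally, a uniform $S$ has entropy $k-\mu$. This proves (a).

**Optimality.** Take any reliable and secure scheme. Choose a set $J$ of $n-\rho=k+2t$ coordinates, with at most $N_i$ in shot $i$. Let $A$ deliver exactly these coordinates, padded with zeros. Choose $M\subseteq I\subseteq J$ with $|M|=\mu$ and $|I|=k$.

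If two possible values $x,x'$ of $X$ agree on $I$, then $xA$ and $x'A$ differ in at most $2t$ coordinates. Changing at most $t$ coordinates of each makes them equal, and such a change is an error of weight at most $t$. By reliability, $x$ and $x'$ encode the same message. Thus $S$ is a function of $X_I$.

The wiretapper may observe $X_M$, so $S$ is independent of $X_M$. Therefore

$$
H(S)=H(S\mid X_M)\le H(X_I\mid X_M)\le |I\setminus M|=k-\mu.
$$

This proves (b) and completes the proof of the theorem. ∎

## 4. Two by-products

The lemma also yields the MSRD property and the non-coherent companion theorem of [1]. In this section $k$ is any integer with $1\le k\le n$.

**Corollary 1** ([2]). *The code $C_k$ has dimension $k$ and minimum sum-rank distance $n-k+1$.*

*Proof.* Let $x=vG_k$ with $v\ne0$. The kernels of the maps $z\mapsto x_iz$ on $F^{n_i}$ have total dimension $n-\operatorname{wt}(x)$. If this were at least $k$, some block matrix $P$ with $k$ independent columns would satisfy $vG_kP=0$, contrary to the lemma. So $\operatorname{wt}(x)\ge n-k+1$, and in particular $x\ne0$. Equality is attained by choosing $v\neq0$ so that $k-1$ coordinates of $x$ vanish. ∎

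For non-coherent communication, codewords are tuples $V=(V_1,\dots,V_\ell)$, where $V_i$ is an $n_i$-dimensional $F$-subspace of $K\oplus F^{n_i}$. The distance between $V$ and $V'$ is

$$
2\Big(n-\sum_i\dim(V_i\cap V_i')\Big).
$$

The rate of a code $\mathcal C$ is $\log_q|\mathcal C|\big/\sum_i n_i(m+n_i)$. The *lift* of $x\in K^n$ is the tuple with $V_i=\{(x_iz,z):z\in F^{n_i}\}$.

**Corollary 2** ([1, Theorem 8], stated there for equal $n_i$). *The lift of $C_k$ has minimum distance $2(n-k+1)$. If $R_1$ is its rate and $R_2$ is the largest rate of a code with that minimum distance, then*

$$
\frac{R_2-R_1}{R_2}<\frac{\ell}{k}\cdot\frac{2}{m\log_2q}.
$$

*Proof.* We use the puncturing and lifting arguments of [16, 17]. For the lifts of $x$ and $x'$, the space $V_i\cap V_i'$ is isomorphic to the kernel of $z\mapsto(x_i-x_i')z$. Their distance is therefore $2\operatorname{wt}(x-x')$. By Corollary 1, the lifted code has the stated distance and $q^{mk}$ words.

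Let $\mathcal C$ be a largest code with that distance. Write $k=\sum k_i$ with $0\le k_i\le n_i$, and fix subspaces $W_i\subseteq K\oplus F^{n_i}$ of dimension $m+k_i$. For each $V\in\mathcal C$ we have $\dim(V_i\cap W_i)\ge k_i$, so we can choose a $k_i$-dimensional subspace of $V_i\cap W_i$ for every $i$. Distinct codewords give distinct tuples of choices, since otherwise their distance would be at most $2(n-k)$. Counting subspaces gives

$$
|\mathcal C|\le\prod_{i=1}^{\ell}\prod_{j=1}^{k_i}\frac{q^{m+j}-1}{q^j-1}<4^\ell q^{mk},
$$

where we used $\prod_{j\ge1}(1-q^{-j})>1/4$. Since $R_2\ge R_1$,

$$
\frac{R_2-R_1}{R_2}\le\frac{R_2-R_1}{R_1}<\frac{\ell\log_q4}{mk},
$$

which is the claimed bound. ∎

The quadratic-time decoding algorithm of [1, Section V] is a separate result. It is not part of the theorems above and is not revisited here.
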